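\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\KK}{\mathfrak K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ka}{\mathbf k}
\newcommand{\bal}{\boldsymbol{\alpha}}

\begin{document}
\title[Empty convex bodies amidst multivariate dilates]
{Empty convex bodies amidst multivariate dilates: the random law for lacunary sequences and the optimal exponent for all integer sequences}
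\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_N$ be the largest volume of a convex body in $[0,1]^d$ that avoids the dilates $\bal a_1,\dots,\bal a_N$ modulo $1$. Suppose that $(a_n)$ is lacunary and that $\bal$ is drawn from a measure with polynomial Fourier decay. We prove that $NV_N$ has asymptotically the same distribution as for independent uniform points, and that almost surely it stays within $O(\log\log N)$ of the median for such points. In particular, for $d\ge2$ the difference $NV_N-d\log N$ almost surely has the exact order $(\log N)^{(d-1)/(d+1)}$. This sharpens Stefanescu's bound $NV_N\ll(\log N)^2$ and the formula $NV_N\sim d\log N$ of Peres and Yang. We also drop the gap condition altogether: for $d\ge2$, every sequence of distinct integers satisfies $V_N\le N^{-1/d+o(1)}$ for Lebesgue-almost all $\bal$. The exponent is optimal, and for $d\ge3$ we determine all admissible bounds by a series test.
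\end{abstract}

\maketitle

\section{Introduction}
The dispersion of a finite subset of $[0,1]^d$ with respect to convex sets is the largest volume of a convex body containing none of its points. For $d=1$ it is the maximal gap. For $N$ independent uniform points it is almost surely asymptotic to $d(\log N)/N$, as Peres and Yang \cite{PY2} showed after planar work of Arizmendi and Salazar \cite{AS}. We study the dispersion $V_N$ of the points $\bal a_1,\dots,\bal a_N$ modulo $1$, where the only source of randomness is the vector $\bal$.

Dilates of lacunary sequences imitate independent points in many respects; for instance, their spacings are Poissonian \cite{RZ}. For $d=1$, and almost all $\bal$ with respect to a measure with polynomial Fourier decay, Chow and Technau \cite{CT} proved $NV_N\ll(\log N)^{3+\varepsilon}$. Stefanescu lowered the exponent to $2+\varepsilon$ in \cite{St1}, and obtained $NV_N\ll(\log N)^2$ in every dimension in \cite[Theorem 1]{St2}. Peres and Yang found the order $\log N$ for integer sequences and Lebesgue measure on the circle \cite{PY1}. They then proved $NV_N=(d+o(1))\log N$ in general \cite[Theorem 1.2]{PY2}. Without a gap condition much less is understood. In dimension one this is a problem of Koml\'os, studied by Alon and Peres \cite{AP} and by Konyagin, Ruzsa and Schlag \cite{KRS}, who placed the worst-case gap of the best dilate between $(\log N)/N$ and $N^{-1/2}$.

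This paper improves the theorem of \cite{St2} in two directions. First, the random fluctuations of $NV_N$ turn out to have order $1$, far below the precision $o(\log N)$ of \cite{PY2}. We show that even on this scale lacunary dilates have the same dispersion as independent points. This is so although the points may satisfy exact relations, as they do for $a_n=2^n$, and although the measure may be singular. Secondly, we determine what remains of the theorem for Lebesgue measure when no growth is assumed. For $d\ge2$ the worst exponent is $1/d$, and it is attained by $a_n=n$.

\section{Main Results}

\begin{defin}
A sequence $(a_n)$ of positive reals is \emph{lacunary} with growth factor $r>1$ if $a_{n+1}\ge ra_n$ for all $n$. The \emph{dispersion} of a finite subset of $[0,1)^d$ is the maximal volume of an open convex subset of $[0,1)^d$ disjoint from it. We write $V_N(\bal)$ for the dispersion of $\{\bal a_n\bmod 1:n\le N\}$ and $V_N^{\rm ind}$ for that of $N$ independent uniform points. Finally, $m_N$ denotes a median of $NV_N^{\rm ind}$.
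\end{defin}

The maximum exists by Blaschke's selection theorem.

\begin{thm}\label{main}
Let $d\ge1$, let $(a_n)$ be lacunary, and let $\mu$ be a probability measure on $\R^d$ with $|\hat\mu(x)|\ll(1+\|x\|)^{-\Upsilon}$ for some $\Upsilon>0$.
\begin{enumerate}
\item[(i)] For every $A>0$, the L\'evy distance between the law of $NV_N$ under $\mu$ and the law of $NV_N^{\rm ind}$ is $O((\log N)^{-A})$. That is, for some $\epsilon_N\ll(\log N)^{-A}$ and all real $t$,
\[
\PP(NV_N^{\rm ind}<t-\epsilon_N)-\epsilon_N\le\mu(NV_N<t)\le\PP(NV_N^{\rm ind}<t+\epsilon_N)+\epsilon_N .
\]
\item[(ii)] For $\mu$-almost all $\bal$, every $\varepsilon>0$ and all sufficiently large $N$,
\[
-(1+\varepsilon)\log\log\log N\le NV_N(\bal)-m_N\le(2+\varepsilon)\log\log N .
\]
\item[(iii)] If $d\ge2$, there are $c_d,C_d>0$ depending only on $d$ such that for $\mu$-almost all $\bal$ and all sufficiently large $N$,
\[
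c_d(\log N)^{\frac{d-1}{d+1}}\le NV_N(\bal)-d\log N\le C_d(\log N)^{\frac{d-1}{d+1}} .
\]
\end{enumerate}
\end{thm}

\begin{rem}
The proof shows that $NV_N-m_N$ is tight and has no degenerate limit law, so (i) compares the two models on the scale of their fluctuations. For independent points in dimension one, the constants $1$ and $2$ in (ii) are exact \cite{Dev}. We do not determine an asymptotic constant in (iii). By (ii), this is now a question about independent points only.
\end{rem}

\begin{thm}\label{all}
Let $d\ge2$ and let $(a_n)$ be any sequence of distinct integers. Put $\ell_N=1$ if $d\ge3$ and $\ell_N=\log N$ if $d=2$. Let $\psi$ be positive and non-increasing.
\begin{enumerate}
\item[(i)] For $N\ge2$ and $\varepsilon>0$, the set of $\bal\in[0,1]^d$ with $V_N(\bal)\ge\varepsilon$ has Lebesgue measure $O_d\bigl(\ell_N/(N\varepsilon^d)\bigr)$.
\item[(ii)] If $\sum_N\ell_NN^{-2}\psi(N)^{-d}<\infty$, then for Lebesgue-almost all $\bal$ we have $V_N(\bal)\le\psi(N)$ for all large $N$.
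\item[(iii)] Let $a_n=n$. Then $V_N(\bal)\gg_d N^{-1/d}$ for all $\bal$ and $N$. If $\sum_NN^{-2}\psi(N)^{-d}=\infty$, then for Lebesgue-almost all $\bal$ we have $V_N(\bal)>\psi(N)$ infinitely often.
\end{enumerate}
\end{thm}

\begin{rem}
For $d\ge3$ the two series coincide. For example, $V_N^d\ll(\log N)(\log\log N)^{1+\varepsilon}/N$ holds almost everywhere for every such sequence if $\varepsilon>0$, but not if $\varepsilon=0$. For $d=2$ a logarithmic gap remains. The theorem says nothing about $d=1$.
\end{rem}

\section{Notation and Preparations}
We identify $\Q=[0,1)^d$ with the torus. Convex sets are taken to be open, $\B$ is the unit ball, $|B|$ is the volume of a set $B$, and $\#$ denotes cardinality. We write $\langle x\rangle$ for the distance from $x$ to the nearest integer, and $f\asymp g$ for $f\ll g\ll f$. In this section implied constants depend only on $d$.

We use three classical results.

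\begin{thmA}[John \cite{John}]\label{john}
For every bounded non-empty convex set $C\subset\R^d$ there are a point $x$ and a centred ellipsoid $E$ with $x+E\subset C\subset x+dE$. If $C=-C$, one may take $x=0$.
\end{thmA}

\begin{thmA}[Bronshtein \cite{Br}]\label{bron}
For $d\ge2$ and $0<\eta<1$, the convex subsets of $\B$ have an $\eta$-net in the Hausdorff metric of cardinality $\exp(O(\eta^{-(d-1)/2}))$.
\end{thmA}

\begin{thmA}[after Rogers, see {\cite[Chapter V]{HR}}]\label{rogers}
Let $\ell\ge2$, let $b_1,\dots,b_j$ be distinct positive integers, and let $R_i$ be a coset of $b_i\Z^\ell$. Then $\bigcup_iR_i$ has density at least $\zeta(\ell)^{-1}\sum_ib_i^{-\ell}$ in $\Z^\ell$.
\end{thmA}

Rogers' theorem concerns residue classes in $\Z$. The Appendix gives his argument in the form needed for Theorem \ref{rogers}.

\begin{lem}\label{net}
For each $w>0$ there is a family $\mathfrak E(w)$ of centred ellipsoids of volume $w$ with the following properties.
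\begin{enumerate}
\item[(a)] Every centred ellipsoid of volume $w$ lies between $E/2$ and $2E$ for some $E\in\mathfrak E(w)$.
\item[(b)] A symmetric convex set of volume $Tw$ contains $O(T^{d-1})$ members. If $T$ is large, it contains $\gg T^{d-1}$ members.
\end{enumerate}
Moreover, if $E,E'$ are any centred ellipsoids of volume $w$, then
\begin{equation}\label{overlap}
|E\cap(E'+x)|\ge\delta w\quad\Longrightarrow\quad E'\subset O(\delta^{-1})E .
\end{equation}
\end{lem}

\begin{proof}
The case $d=1$ is trivial. Otherwise, give the centred ellipsoids of volume $w$ the metric $\log\inf\{c:E\subset cE',\ E'\subset cE\}$. Let $\mathfrak E(w)$ be a maximal set with mutual distances exceeding $\log2$. This gives (a). The group $\mathrm{SL}_d(\R)$ acts transitively by isometries, and its elements of norm at most $s\ge2$ have Haar measure $\asymp s^{d(d-1)}$ \cite{DRS}. So the ellipsoids inside a given centred ellipsoid of volume $Tw$, $T\ge2^d$, have invariant measure $\asymp T^{d-1}$. The balls of radius $\frac12\log2$ around the members are disjoint, and those of radius $\log2$ cover the space. With Theorem \ref{john}, this gives (b).

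For \eqref{overlap} we may assume $E'=\B$. The intersection contains an ellipsoid of volume $\gg\delta$ with semi-axes at most $1$, hence a ball of radius $c\delta$. By symmetry and convexity, $c\delta\B\subset E$.
\end{proof}

Put $\kappa=(4d)^d$. Let $K$ be an ellipsoid of volume $\kappa v$, and let $0<\eta<1$. There is a family of at most $\eta^{-2}\exp(O(\eta^{-(d-1)/2}))$ convex subsets of $K$, each of volume $(1-\eta)v$, such that every convex subset of $K$ of volume $v$ contains one of them. We call them the \emph{$\eta$-approximants} of $K$. To obtain them, map $K$ to a ball, take a $c\eta$-net from Theorem \ref{bron}, pass to the inner parallel sets at distance $c\eta$, and shrink these to the required volume. For $d=1$ use a grid.

Let $\varphi(t)$ be the probability that a Poisson process of intensity $t$ misses some convex subset of volume $1$ of a fixed ball of volume $\kappa$.

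\begin{lem}\label{poisson}
For $s,t\ge0$ we have $e^{-s}\varphi(t)\le\varphi(t+s)\le\varphi(t)\varphi(s)$. For large $t$,
\[
0\le t+\log\varphi(t)\ll t^{\frac{d-1}{d+1}}+\log t ,
\]
and if $d\ge2$ then $t+\log\varphi(t)\gg t^{\frac{d-1}{d+1}}$.
\end{lem}

\begin{proof}
Superpose independent processes of intensities $t$ and $s$. A set missed by the union is missed by both. A set of volume $1$ missed by the first is missed by the second with probability $e^{-s}$. This gives the first claim, and $\varphi(t)\ge e^{-t}$. The upper bound is the union bound over the $\eta$-approximants with $\eta=t^{-2/(d+1)}$.

Let $d\ge2$ and $j=\lfloor ct^{(d-1)/(d+1)}\rfloor$ with $c$ small. In a ball of volume $1+9j/t$, caps of volume $1/t$ have angular radius $\asymp t^{-1/(d+1)}$, so we can choose $10j$ disjoint ones. The rest of the ball is empty with probability $e^{-t+j}$. Independently, each cap is empty with probability $1/e$, so at least $j$ caps are empty with probability at least $1/2$. If both events occur, cutting off the non-empty caps leaves an empty convex set of volume at least $1$.
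\end{proof}

\section{Proof of Theorem \ref{main}}
We show that the number of large holes is approximately Poisson, with a mean that depends neither on $(a_n)$ nor on $\mu$. Separation of frequency scales is used as in \cite{PS}. Three further ideas come from Peres and Yang \cite{PY2}: locating the targets of frequent double hits through a residual frequency $qa_m-pa_n$, inserting that frequency into the sequence, and sorting exceptional targets by their rational rank. Step 4 is a version of this part of their argument.

Their first-order result allows a loss of $N^{o(1)}$ in probabilities, whereas we need relative errors that tend to zero, for a growing number of holes at once. We therefore never compute the probability of a hole. Instead we replace the points one at a time by independent ones, as in Lindeberg's method.

From now on $N$ is large and $L=\log N$. We may assume $\Upsilon\le1$ and $A\ge3$. Unless stated otherwise, constants may depend on $d,r,A,\mu$ and a lower bound for $a_1$, but on nothing else. The letter $c$ denotes small positive constants.

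\medskip
\textbf{Step 1: Discretization.}
By Lemma \ref{poisson}, $\varphi$ is continuous and decreases to $0$. Let $t_-<t_N<t_+$ be the least numbers at which $(N/L)^d\varphi$ takes the values $A_1\log L$, $1$ and $L^{-A}$, respectively. The constant $A_1$ is chosen below. Fix $t\in[t_-,t_+]$ and put $v=t/N$. Then $t=(d+o(1))L$.

For each $E\in\mathfrak E(\kappa v)$ choose a matrix $G$ with $E=G\B$. A \emph{window} of \emph{shape} $E$ is a set $K=y+E\subset D\B$ with $y\in d^{-1/2}G\Z^d$, where $D=D(d)$ is large. Let $\KK$ be the set of windows. We always write $K=y+E$ and $K'=y'+E'$.

By Theorem \ref{john} and Lemma \ref{net}(a), every convex subset of $\Q$ of volume $v$ lies in a translate of $E/2$ for some $E\in\mathfrak E(\kappa v)$ of bounded diameter. Hence it lies in a window. By Lemma \ref{net}(b) there are $\asymp v^{1-d}$ shapes, $\#\KK\asymp v^{-d}$, and $\gg v^{-d}$ windows lie inside $\Q$. Every shape contains a ball of radius $\gg v$.

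Call two windows \emph{adjacent} if $|K\cap K'|\ge v/4$. By \eqref{overlap}, all windows adjacent to $K$ lie in $K^+=y+\kappa'E$ for some $\kappa'=\kappa'(d)$, and there are $O(1)$ of them. So we can order $\KK$ in such a way that it begins with $\gg v^{-d}$ pairwise non-adjacent windows inside $\Q$.

For a finite point set, let $T_K=1$ if it misses some convex subset of $K\cap\Q$ of volume $v$, and $T_K=0$ otherwise. Put
\[
I_K=T_K\prod_{K'<K,\ K'\text{ adjacent to }K}(1-T_{K'}).
\]
Then $I_K$ depends only on the points in $K^+$. The dispersion is less than $v$ if and only if all $I_K$ vanish.

Let $\Pi$ be a Poisson process of intensity $N$. By affine invariance, $\E T_K(\Pi)\le\varphi(t)$, with equality if $K\subset\Q$. Define
\[
\Lambda_0=\sum_K\E I_K(\Pi),\qquad \Lambda=\#\KK\cdot\varphi(t).
\]
Our choice of order gives
\begin{equation}\label{mean}
\Lambda_0\le\Lambda,\qquad\Lambda_0\asymp\Lambda\asymp\varphi(t)/\varphi(t_N),
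\end{equation}
with constants depending only on $d$. Fix $A_1$ so that $\Lambda_0\ge A\log L$ at $t=t_-$, and then $A_2$ so that $\Lambda\le A_2\log L$ on $[t_-,t_+]$. Set
\[
k=\lceil(A+e^2A_2)\log L\rceil,\qquad H=\lceil L^{A+A_2+10}\rceil,\qquad M=\lceil e^{L^2}\rceil .
\]
Let $g\asymp L^2$ be the least integer with $r^g\ge M^3$.

A quantity of size at most $\exp(-L^2+O(L\log L))$ is called \emph{negligible}. All sums and multipliers applied to such errors will have size $\exp(O(L\log L))$, so we omit negligible terms from our formulas.

\medskip
\textbf{Step 2: Smoothing the measure.}
Let $\mathcal Z$ be the set of integer combinations of at most four of $a_1,\dots,a_N$, with coefficients of modulus at most $N$. For $z\in\mathcal Z$ put
\[
Z_z=z\bal+\boldsymbol\varepsilon_z\bmod1\in\Q,\qquad X_n=Z_{a_n},
\]
where the $\boldsymbol\varepsilon_z$ are uniform on $[0,N^{-2}]^d$ and independent of each other and of $\bal$. Let $\tilde V$ be the dispersion of $X_1,\dots,X_N$. Passing to inner parallel sets shows that
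\begin{equation}\label{noise}
\tilde V=V_N(\bal)+O(N^{-2}).
\end{equation}
Our goal is the estimate
\begin{equation}\label{goal}
\PP_\mu(\tilde V<v)=e^{-\Lambda_0}+O(L^{-A}).
\end{equation}

Put $n_0=\lceil N^{3/4}\rceil$ and $\rho=\exp(-N^{2/3})$, so that $a_n\rho\ge M^3$ for $n>n_0$. Until Step 8 we use only the points $X_n$ with $n_0<n\le N$, and $T_K$, $I_K$ refer to these points. Let $\nu$ be the convolution of $\mu$ with the uniform distribution on $[0,\rho]^d$. In $\PP$ and $\E$ without a subscript, $\bal$ has law $\nu$.

Translating $\bal$ by $w$ changes $\nu$ by $O(\|w\|/\rho)$ in total variation. Translating $\boldsymbol\varepsilon_z$ by $w'$ changes its law by $O(N^2\|w'\|)$. This gives the following principle.
\begin{itemize}
\item[(S)] If $\|w\|\le N\rho/M$, and $w_z=zw+O(N/M)$ modulo $1$ for all $z$, then the laws of $(Z_z+w_z)_z$ and $(Z_z)_z$ are at negligible total variation distance. In particular, we may take $w_z=0$ whenever $|z|\|w\|\le N/M$.
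\end{itemize}
Let $\F(b)$ be the $\sigma$-field generated by the $Z_z$ with $|z|\le b$. Averaging (S) over $w=u/z$, $u\in\Q$, gives:
\begin{itemize}
\item[(U)] If $|z|\ge M/\rho$, then $Z_z$ is uniform and independent of $\F(|z|/M)$, up to a negligible error in total variation.
\end{itemize}

The next lemma transfers local statements from $\nu$ to $\mu$. Its use of Chebyshev polynomials is borrowed from the approximation of Boolean functions \cite{NS}.

\begin{lem}\label{transfer}
Let $U\subset\Q$ and $|U|\le L^2/N$. Suppose that $|F|\le1$ and that $F$ depends only on those $X_n$ which lie in $U$ and on $L^{O(1)}$ prescribed variables $Z_z$. Then $\E_\mu F-\E F$ is negligible.
\end{lem}

\begin{proof}
We have $|\hat\mu(x)-\hat\nu(x)|\ll\|x\|^{-\Upsilon}\min(1,\rho\|x\|)\le\rho^\Upsilon$. The Fourier coefficients of the joint density of $Z_{z_1},\dots,Z_{z_j}$ under $\mu$ are $\hat\mu(\sum z_i\ka_i)$ times those of the noise, and likewise under $\nu$. By Parseval's identity, the two densities differ by $O(\rho^\Upsilon N^{dj})$ in $L^2$, hence in $L^1$.

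Let $S$ be the number of points in $U$. Suppose first that $F$ vanishes when $S>L^7$. Then
\[
F=\sum_{\#J\le L^7}F_J\,\one\{S_J=0\},\qquad S_J=\sum_{n\notin J}\one_U(X_n),
\]
where $|F_J|\le1$ and $F_J$ depends only on $(X_n)_{n\in J}$ and the prescribed variables. A rescaled Chebyshev polynomial $\chi$ of degree $\lceil N^{0.55}\rceil$ satisfies $\chi(0)=1$ and $|\chi|\le2\exp(-N^{0.05})$ on $[1,N]$. Replacing each $\one\{S_J=0\}$ by $\chi(S_J)$ therefore causes a uniformly negligible error. By Newton's formula, $\chi(S_J)=\sum_{i\le\deg\chi}c_i\binom{S_J}{i}$ with $|c_i|\le2^i$. Expanding, we obtain a sum of at most $\exp(N^{0.6})$ functions bounded by $1$, each depending on at most $N^{0.6}$ variables. The expectations of this sum under $\mu$ and $\nu$ differ by $\rho^\Upsilon\exp(O(N^{0.6}L))$, which is negligible.

By (U), the points with indices in one residue class modulo $g$ are independent and uniform under $\nu$, up to a negligible error. So the probability that more than $L^4$ of them lie in $U$ is negligible, and hence so is $\PP(S>L^7)$. The case $F=\one\{S\le L^7\}$ gives the same for $\mu$. The general case follows.
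\end{proof}

\textbf{Step 3: Pairs of points.}
Call $(m,n)$ \emph{near} if $a_n/M<a_m<a_n$. This implies $n-g<m<n$. A near pair is \emph{resonant} if there are coprime integers $1\le p<q\le H$ such that $z=qa_m-pa_n$ satisfies $|z|\le a_n/M$. They are then unique, and $(z,p,q)$ is the \emph{triple} of the pair. Note that
\begin{equation}\label{height}
1/q\le p/q\le2a_m/a_n\le2r^{m-n}.
\end{equation}
Call two windows \emph{similar} if $E\subset H^{2d+1}E'$ and $E'\subset H^{2d+1}E$. If they are not similar, \eqref{overlap} gives
\begin{equation}\label{dissim}
|K^+\cap(K'^++x)|\ll vH^{-2d-1}\quad\text{for all }x.
\end{equation}

\begin{lem}\label{pairs}
Let $(m,n)$ be near, let $B\subset K^+\cap\Q$, and let $0\le\Psi\le1$ be $\F(a_n/M^3)$-measurable. Then $\E[\Psi\one_{K'^+}(X_m)\one_B(X_n)]$ is
\begin{enumerate}
\item[(a)] $O(H^{-1}|B|\,\E\Psi)$ if the pair is not resonant;
\item[(b)] at most $q^{-1}|B|\,\E\Psi$ if it is resonant with triple $(z,p,q)$;
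\item[(c)] $O(H^{-1}v\,\E\Psi)$ if it is resonant and $K,K'$ are not similar.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta=a_m/a_n$. We apply (S) with $w=u/a_n$ and $\|u\|\le\sqrt dM^2$. This leaves $\Psi$ unchanged and adds $(\theta u,u)$ to $(X_m,X_n)$. Also $\E[\Psi\one_B(X_n)]=|B|\,\E\Psi$ by (U).

(a) Average over $u\in\{1,\dots,M^2\}^d$, which does not move $X_n$. Since $1/M<\theta\le1/r$ and the pair is not resonant, $\langle q\theta\rangle>1/M$ for $1\le q\le H$. By the Erd\H os--Tur\'an inequality, $X_m+\theta u$ lies in any given cube of side $1/H$ for a proportion $O(H^{-d})$ of all $u$. The set $K'^+$ has width $O(v^{1/d})$, so $O(H^{d-1})$ such cubes cover it.

(b) Average over $u\in\{1,\dots,q\}^d$. By (S) we may replace $\theta u$ by $pu/q$, so that $X_m$ runs through the $q^d$ points of a translate of $q^{-1}\Z^d$ in $\Q$. Those in $K'^+$ lie in a hyperplane, because $|K'^+|<q^{-d}/d!$. There are at most $q^{d-1}$ of them.

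(c) Average over $u=qu'$ with $u'\in\Q$, again replacing $\theta$ by $p/q$. The set of $u'$ giving a double hit is covered by $O(H^{2d})$ intersections of a translate of $K'^+/p$ with a translate of $K^+/q$. Now use \eqref{dissim}.
\end{proof}

We say that $(z,p,q)$ \emph{marks} the ordered pair $(K,K')$ if the windows are similar and
\[
Z_z\in qy'-py+H^{2d+3}E+\Z^d .
\]
For a resonant pair, $Z_z=qX_m-pX_n+O(HN^{-2})$ modulo $1$. Hence:
\begin{itemize}
\item[(M)] If $(m,n)$ is resonant, $K,K'$ are similar, $X_m\in K'^+$ and $X_n\in K^+$, then the triple of $(m,n)$ marks $(K,K')$.
\end{itemize}
Marks are rare. Fix a point $x$, a shape $E$ and an integer $0<|b|\le H^{O(1)}$. Only $H^{O(1)}$ centres $y$ satisfy $x\in by+H^{O(1)}E+\Z^d$, since only $H^{O(1)}$ integer translates are relevant and each accounts for $H^{O(1)}$ centres. Together with Lemma \ref{net}(b), this gives:
\begin{itemize}
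\item[(C)] For a given triple and any value of $Z_z$, each window belongs to at most $H^{O(1)}$ marked pairs. If $p<q$, at most $H^{O(1)}v\,\#\KK$ pairs $(K,K)$ are marked.
\end{itemize}

\textbf{Step 4: Holes at resonant positions.}

\begin{lem}\label{key}
Uniformly for $z\in\mathcal Z$, integers $0<|b|\le H^{O(1)}$ and $1\le H'\le H^{O(1)}$,
\[
\sum_{K\in\KK}\PP\bigl(T_K=1,\ Z_z\in by+H'E+\Z^d\bigr)\ll N^{-c}.
\]
\end{lem}

\begin{proof}
Put $\gamma_1=(2+4/(r-1))^{-1}$ and $\gamma_\ell=1/\zeta(\ell)$ for $\ell\ge2$. Since $\zeta(\ell)<\ell/(\ell-1)$, we can fix $\eta>0$ with
\begin{equation}\label{room}
(\gamma_\ell-\eta)(1-\eta)d>\ell-1\qquad(1\le\ell\le d).
\end{equation}
Fix an integer $Q$ so large that
\begin{equation}\label{tail}
\sum_{i\ge1}\min(Q^{-1},2r^{-i})+Q^{-1}\sum_{i\ge1}2ir^{-i}<\eta/2,
\end{equation}
and let $Q_1$ be sufficiently large in terms of $Q$.

For a shape $E$, let $\W$ be the span of $\Z^d\cap2Q_1E$, and call $\ell=d-\dim\W$ the \emph{type} of $E$. Since $|E|\to0$, we have $\ell\ge1$. There are $O(1)$ possibilities for $\Z^d\cap2Q_1E$, so $E\supset c\B\cap\W$. If $E_0$ is the projection of $E$ to $\W^\perp$, it follows that $E$ and $(\B\cap\W)+E_0$ lie in bounded dilates of each other. Thus $E_0$ is a bounded ellipsoid of $\ell$-dimensional volume $\asymp v$. By Lemma \ref{net} in dimension $\ell$, the shape $E$ lies in one of $O(v^{1-\ell})$ symmetric convex sets of volume $O(v)$. So there are $O(v^{1-\ell})$ shapes of type $\ell$.

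Let $K$ have type $\ell$, and let $C\subset\Q$ be one of its $\eta$-approximants. Let $J$ be a block of $\lceil L^3\rceil$ consecutive indices, put $S=\sum_{n\in J}\one_C(X_n)$, and let $0\le\Psi\le1$ be $\F(a_{\min J}/M^3)$-measurable. We claim that
\begin{equation}\label{block}
\E[\Psi\one\{S\ge1\}]\ge(\gamma_\ell-\eta)\,\#J\,|C|\,\E\Psi .
\end{equation}
By (U), $\E[\Psi S]=\#J\,|C|\,\E\Psi$. Consider the terms $\E[\Psi\one_C(X_m)\one_C(X_n)]$ with $m<n$ in $J$. By (U) and Lemma \ref{pairs}(a), the pairs that are not resonant contribute $o(\E[\Psi S])$ in total. A resonant pair contributes at most $q^{-1}|C|\,\E\Psi$. By \eqref{height}, $\E[\Psi S^2]\le\gamma_1^{-1}\E[\Psi S]$. The inequality $\one\{S\ge1\}\ge2\gamma_1S-\gamma_1^2S^2$ now proves \eqref{block} for $\ell=1$.

Let $\ell\ge2$. Cut $J$ into intervals of length $Q$, the last possibly shorter. Join two indices of the same interval if they are resonant with $q\le Q$. By \eqref{height} and \eqref{tail}, pairs from different connected components contribute at most $\eta\,\E[\Psi S]$. By Bonferroni's inequality it therefore suffices to prove, for each component $J_0$, that
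\begin{equation}\label{comp}
\E[\Psi\one\{X_n\in C\text{ for some }n\in J_0\}]\ge\zeta(\ell)^{-1}\sum_{n\in J_0}\E[\Psi\one_C(X_n)].
\end{equation}
There are a real number $a$ and positive integers $b_n\le Q_1$ with $a_n=(1+O(1/M))a/b_n$ for $n\in J_0$. The $b_n$ are distinct by lacunarity. Write $\Z^d=(\W\cap\Z^d)\oplus\Gamma$, with $\Gamma\cong\Z^\ell$ depending only on $\W$, and let
\[
R_n=\{u\in\Gamma:X_n+u/b_n\in C+\Z^d\}.
\]
If $u,u'\in R_n$, then $u-u'$ is congruent modulo $b_n\Z^d$ to an integer vector in $b_n(C-C)\subset2Q_1E$. That vector lies in $\W$, so $u-u'\in b_n\Gamma$. Thus $R_n$ is empty or a coset of $b_n\Gamma$. By Theorem \ref{rogers}, the density of $\bigcup R_n$ is at least $\zeta(\ell)^{-1}$ times the sum of the densities of the $R_n$. Multiply this by $\Psi$ and take expectations. Applying (S) with $w=u/a$, for $u$ in a bounded set of representatives of $\Gamma/(\prod b_n)\Gamma$, turns the result into \eqref{comp}. This proves \eqref{block}.

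Let $\xi$ be the indicator of an event depending only on $Z_z$. Discard the $O(g)$ indices with $|z|/M^3<a_n<M^3|z|$. Among the others choose blocks as above, at mutual distance at least $g$, that cover $(1-o(1))N$ indices. Consider the product of $\xi$ and the indicators that the blocks miss $C$. Remove its factors in order of decreasing frequency, using \eqref{block} for the blocks, and (U) for $\xi$ if a block lies below $|z|$. Summing over the $O(1)$ approximants, we get
\[
\E[\xi T_K]\ll\E\xi\cdot\exp\bigl(-(\gamma_\ell-\eta)(1-\eta-o(1))t\bigr).
\]
For the events in the lemma, the sum of $\E\xi$ over all windows of one shape is at most $H^{O(1)}$, by the count before (C). Sum over the shapes and use \eqref{room}.
\end{proof}

\textbf{Step 5: Replacement by independent points.}
Let $\mathbf K$ be a set of at most $2k$ windows, and let $U\subset\Q\cap\bigcup_{K\in\mathbf K}K^+$. Let $\Theta\le\Phi$ be $\{0,1\}$-valued functions of point sets that depend only on the points in $U$. Assume that adding points never increases $\Phi$.

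Put $\beta_n=1$ if the triple of some resonant pair $(m,n)$ marks an element of $\mathbf K\times\mathbf K$, and $\beta_n=0$ otherwise. Then $\beta_n$ is $\F(a_n/M)$-measurable. We penalize these indices by the weights
\[
\omega_n=\prod_{n_0<i\le n}(1-\sigma\beta_i),\qquad\sigma=H/N\ge|U| .
\]
Let $Y_{n_0+1},\dots,Y_N$ be uniform points, independent of each other and of everything else. They are held fixed whenever we apply (U) or Lemma \ref{pairs}. Write
\[
\Theta_n=\Theta(X_{n_0+1},\dots,X_n,Y_{n+1},\dots,Y_N),
\]
and define $\Phi_n$ likewise. With $n^*=\max(n-g,n_0)$, put
\[
\Phi_n^*=\Phi(X_{n_0+1},\dots,X_{n^*},Y_{n+1},\dots,Y_N).
\]

\begin{lem}\label{replace}
Let $\xi$ be the indicator of an event depending on a single $Z_z$. Then
\[
h_n(\xi):=\E[\xi\omega_n\Phi_n]\le2\,\E\xi\cdot\E\Phi_{n_0}\qquad(n_0\le n\le N).
\]
\end{lem}

\begin{proof}
If $Y_{n^*+1},\dots,Y_n$ miss $U$, then $\Phi_{n^*}=\Phi_n^*$. Therefore
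\begin{equation}\label{star}
\E[\xi\omega_{n^*}\Phi_n^*]\le(1-|U|)^{-g}h_{n^*}(\xi)=(1+o(1))h_{n^*}(\xi).
\end{equation}
Next, let $0\le\Psi\le1$ be $\F(a_n/M)$-measurable. We show that
\begin{equation}\label{step}
|\E[\Psi(\Theta_n-\Theta_{n-1})]|\le2\sum_{m:\,(m,n)\text{ near}}\E\bigl[\Psi\Phi_n^*\one_U(X_m)(\one_U(X_n)+\one_U(Y_n))\bigr],
\end{equation}
and that the factor $2$ can be omitted if $\Theta=\Phi$. Let $\mathcal M$ consist of the $X_m$ with $(m,n)$ near. Let $\mathcal P$ consist of the earlier $X_i$ and of $Y_{n+1},\dots,Y_N$. With $\nabla_x(\mathcal P)=\Theta(\mathcal P\cup\{x\})-\Theta(\mathcal P)$,
\[
\Theta_n-\Theta_{n-1}=\nabla_{X_n}(\mathcal P\cup\mathcal M)-\nabla_{Y_n}(\mathcal P\cup\mathcal M).
\]
By (U), $\E[\Psi\nabla_{X_n}(\mathcal P)]=\E[\Psi\nabla_{Y_n}(\mathcal P)]$. The numbers $\nabla_x(\mathcal P)$ and $\nabla_x(\mathcal P\cup\mathcal M)$ agree unless $\mathcal M$ meets $U$. Both have modulus at most $\Phi_n^*\one_U(x)$, and both are non-positive if $\Theta=\Phi$. This proves \eqref{step}.

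Suppose that $a_n\ge M^3|z|$ or $\xi=1$, and take $\Psi=\xi\omega_{n-1}(1-\beta_n)$. Split the double hits in \eqref{step} according to the enlarged windows containing $X_m$ and $X_n$. By (M), the terms with a resonant pair and similar windows vanish. In the remaining terms use $\Psi\le\xi\omega_{n^*}$. Then apply Lemma \ref{pairs}(a),(c), or (U) for the terms with $Y_n$. By \eqref{star} the total is $O(gk^2v/H)h_{n^*}(\xi)$. Thus, with $\delta=L^4/(HN)$,
\begin{equation}\label{good}
|\E[\xi\omega_{n-1}(1-\beta_n)(\Theta_n-\Theta_{n-1})]|\le\delta h_{n^*}(\xi).
\end{equation}

If $Y_n\notin U$, then $\Phi_n\le\Phi_{n-1}$. Hence for every $n$ we have
\[
\E[\xi\omega_{n-1}\beta_n(1-\sigma)\Phi_n]\le\E[\xi\omega_{n-1}\beta_n\Phi_{n-1}],\qquad h_n(\xi)\le\frac{h_{n-1}(\xi)}{1-|U|}.
\]
The first inequality and \eqref{good} give $h_n(\xi)\le h_{n-1}(\xi)+\delta h_{n^*}(\xi)$ whenever $a_n\ge M^3|z|$ or $\xi=1$. In particular $h_n(1)\le(1+\delta)^n\E\Phi_{n_0}$. If $n=n_0$ or $a_n\le|z|/M$, then $h_n(\xi)=\E\xi\cdot h_n(1)$, by independence or by (U). For the at most $2g$ indices in between, use the second inequality. By induction,
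\begin{equation}\label{growth}
h_n(\xi)\le(1-|U|)^{-2g}(1+\delta)^n\,\E\xi\cdot\E\Phi_{n_0}.
\end{equation}
The lemma follows since $N\delta\to0$.
\end{proof}

\textbf{Step 6: Pairs of holes.}
A relation between frequencies could make one hole produce another one elsewhere. This would change the law of $V_N$, so we have to exclude it.

\begin{lem}\label{two}
Let $\tau=(z,p,q)$ be the triple of a resonant pair, or let $\tau=(0,1,1)$. Then
\[
\sum_{K,K'\text{ not adjacent}}\PP\bigl(T_K=T_{K'}=1,\ \tau\text{ marks }(K,K')\bigr)\ll N^{-c}.
\]
\end{lem}

\begin{proof}
Let $\xi$ indicate that $\tau$ marks $(K,K')$. Define $\beta'_n$ and $\omega'_n$ as in Step 5 for $\mathbf K=\{K,K'\}$, except that marks of the ordered pair $(K,K')$ by triples of the form $(\,\cdot\,,p,q)$ are ignored. We have $1\le\omega'_N+\sigma\sum_n\beta'_n$.

Suppose that $\xi=1$ and that $\beta_n'=1$ because of a triple $(z',p',q')$. If this triple marks $(K,K)$ or $(K',K')$, that window satisfies a relation as in Lemma \ref{key}, with $b=q'-p'$. If it marks $(K,K')$ or $(K',K)$, we eliminate $y'$ and obtain, respectively,
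\[
Z_{q'z-qz'}\in(qp'-pq')y+H^{O(1)}E,\qquad Z_{p'z+qz'}\in(qq'-pp')y+H^{O(1)}E
\]
modulo $\Z^d$. The first coefficient of $y$ is non-zero because $(p',q')\ne(p,q)$, and the second because $p\le q$ and $p'<q'$. Lemma \ref{key} and (C) now give
\[
\sigma\sum_n\sum_{K,K'}\E[\xi\beta'_nT_KT_{K'}]\ll H^{O(1)}N^{-c}.
\]

It remains to bound $\E[\xi\omega'_NT_KT_{K'}]$. Let $C,C'\subset\Q$ be $\frac1{100}$-approximants of $K,K'$, and let $\Theta=\Phi$ indicate that $U=C\cup C'$ is empty. Since the windows are not adjacent, $|U|\ge1.73v$. Repeat the proof of Lemma \ref{replace} with the primed weights, splitting double hits according to $C$ and $C'$. By lacunarity, for each $n$ there is at most one resonant pair $(m,n)$ with ratio $p/q$. So \eqref{step}, used without the factor $2$, contains at most one additional term, namely the one with $X_m\in C'$ and $X_n\in C$. By Lemma \ref{pairs}(b) and \eqref{star}, it is at most $(\frac12+o(1))v\,h_{n^*}(\xi)$. Hence \eqref{growth} holds with $(\frac12+o(1))v$ in place of $\delta$. Summing over $C$ and $C'$,
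\[
\E[\xi\omega'_NT_KT_{K'}]\ll e^{(0.5-1.73+o(1))t}\,\E\xi\le N^{-1.2d}\,\E\xi .
\]
Finally, $\sum_{K,K'}\E\xi\le H^{O(1)}N^d$ by (C).
\end{proof}

\textbf{Step 7: Moment estimates.}
Say that two windows \emph{overlap} if they are similar and $K^+\cap K'^+\ne\emptyset$. In that case $(0,1,1)$ always marks $(K,K')$.

Choose a random set $\mathcal R$ of indices, containing each one with probability $\sigma$, independently of everything else. Define a graph on $\KK$ as follows. Join distinct windows if they overlap. Also join $K$ and $K'$, allowing a loop if $K=K'$, if the triple of a resonant pair $(m,n)$ with $n\in\mathcal R$ marks $(K,K')$. Except with negligible probability, $\#\mathcal R\le2H$. In that case the graph depends on $L^{O(1)}$ variables $Z_z$, and by (C) its degrees are less than some $\Delta=H^{O(1)}$.

Call $K$ \emph{active} if $I_K=1$. Distinct active windows are not adjacent. Let $\mathcal B$ be the event that two active windows are joined, or that a window with $T_K=1$ carries a loop. Lemmas \ref{transfer}, \ref{key} and \ref{two} give
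\begin{equation}\label{bad}
\PP_\mu(\mathcal B)\ll(1+\sigma Ng)N^{-c}\ll N^{-c/2}.
\end{equation}
Let $W_j$ be the number of sets of $j$ active windows that span no edge or loop, so that $W_0=1$. We claim that
\begin{equation}\label{moments}
\E_\mu W_j=\frac{\Lambda_0^j}{j!}+O\Bigl(\frac{L^4}{H}\,\frac{\Lambda^j}{j!}\Bigr)\qquad(1\le j\le2k).
\end{equation}

Let $\mathbf K$ be a set of $j$ pairwise non-overlapping windows. In Step 5 take $U=\Q\cap\bigcup K^+$, $\Phi=\prod T_K$ and $\Theta=\prod I_K$, with $K$ running through $\mathbf K$. Given all the $Z_z$, the probability that $\mathbf K$ spans no edge or loop is exactly $\omega_N$. Applying Lemma \ref{transfer} for fixed $\mathcal R$, we find
\[
\E_\mu W_j=\sum_{\mathbf K}\E[\omega_N\Theta_N].
\]

We first consider independent points. Let $\mathcal O$ be the union of the pairwise intersections of the sets $K^+$. By \eqref{dissim}, $\epsilon=N|\mathcal O|\le H^{-2}$. Let $\Pi'=\Pi\setminus\mathcal O$. The restrictions of $\Pi'$ to the sets $K^+$ are independent. Conditioning on whether $\Pi$ meets $\mathcal O$ gives
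\[
\E T_K(\Pi')\le e^\epsilon\varphi(t),\qquad|\E\Theta(\Pi)-\E\Theta(\Pi')|\le\epsilon\,\E\Phi(\Pi'),
\]
and the second inequality also holds with $I_K,T_K$ in place of $\Theta,\Phi$. Furthermore, for $i\le L^4$, the probabilities that $U$ contains exactly $i$ of the $Y_n$, or exactly $i$ points of $\Pi$, have ratio $1+O(N^{-1/5})$. Larger $i$ have negligible total probability. Given their number, the points are independent and uniform in $U$ in both models. Consequently
\begin{equation}\label{indep}
\E\Phi_{n_0}\le2\varphi(t)^j,\qquad\E\Theta_{n_0}=\prod_{K\in\mathbf K}\E I_K(\Pi)+O(\varphi(t)^j/H).
\end{equation}

Now telescope $\E[\omega_N\Theta_N]-\E\Theta_{n_0}$. By \eqref{good}, Lemma \ref{replace} and \eqref{indep}, the parts with $\beta_n=0$ contribute $O(L^4H^{-1}\varphi(t)^j)$ in total. If $\beta_n=1$, then
\[
|\omega_n\Theta_n-\omega_{n-1}\Theta_{n-1}|\le\omega_{n^*}\Phi_n^*\bigl(\sigma+\one_U(X_n)+\one_U(Y_n)\bigr).
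\]
Bound $\beta_n$ by the sum of the indicators $\xi$ of the individual marks. By (U), \eqref{star} and Lemma \ref{replace}, each of them contributes $O(\sigma\varphi(t)^j\,\E\xi)$. There are at most $gN$ resonant pairs. By (C), the triple of each one makes at most $H^{O(1)}v(\#\KK)^j/j!$ marks in all the sets $\mathbf K$ together. So the parts with $\beta_n=1$, summed over $n$ and $\mathbf K$, contribute at most $H^{O(1)}v\Lambda^j/j!$.

Finally, only a proportion $H^{O(1)}/\#\KK$ of all ordered $j$-tuples of windows contain a repetition or an overlap. Summing \eqref{indep} over $\mathbf K$ therefore proves \eqref{moments}.

\medskip
\textbf{Step 8: The distribution function.}
Let $W$ be the number of active windows. Outside $\mathcal B$ we have $W_j=\binom Wj$, so Bonferroni's inequalities apply. In all cases $W_j\le\binom{W_1}j$. Hence
\[
\Bigl|\one\{W=0\}-\sum_{j<k}(-1)^jW_j\Bigr|\le W_k+2(1+W_1)^k\one_{\mathcal B}.
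\]
If the degrees are less than $\Delta$ and $W_1\ge4k\Delta$, then choosing windows one after another gives $(2k)!\,W_{2k}\ge(W_1/2)^{2k}$. By \eqref{moments},
\[
\E_\mu(1+W_1)^{2k}\ll(5k\Delta)^{2k}+(4\Lambda)^{2k}\le\exp(O((\log L)^2)).
\]
The Cauchy--Schwarz inequality, \eqref{bad} and \eqref{moments} now give
\[
\PP_\mu(W=0)=e^{-\Lambda_0}+O\Bigl(\frac{\Lambda^k}{k!}+\frac{e^\Lambda L^4}{H}+N^{-c}\Bigr)=e^{-\Lambda_0}+O(L^{-A}),
\]
by the choice of $k$ and $H$.

We restore the first $n_0$ points. If $W=0$, then $\tilde V<v$. If $W>0$ and $\tilde V<v$, some window with $T_K=1$ contains a point $X_n$ with $n\le n_0$. Outside $\mathcal B$ this window has no loop. Apply Lemmas \ref{transfer} and \ref{replace} with $\mathbf K=\{K\}$ and $\xi=\one_K(X_n)$. Since each point lies in $O(v^{1-d})$ windows, a window of this kind without a loop exists with probability $O(n_0v^{1-d}\varphi(t))=O(N^{-1/5})$. This proves \eqref{goal}.

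The number $\Lambda_0$ depends only on $d$, $N$ and $t$. Our estimates are uniform in the sequence, so \eqref{goal} also holds for $a_n=N^{2n}$ and Lebesgue measure on $\Q$. In that case, independence of the digits in base $N^2$ couples the dilates to independent uniform points within distance $O(N^{-2})$. Thus the distribution functions of $N\tilde V$ in the two settings differ by $O(L^{-A})$ on $[t_-,t_+]$. Both are $O(L^{-A})$ at $t_-$ and $1-O(L^{-A})$ at $t_+$, so the same bound holds on $\R$. With \eqref{noise}, this proves (i).

\medskip
\textbf{Step 9: Almost sure bounds.}
Take $A=3$. By \eqref{mean}, \eqref{goal}, Lemma \ref{poisson} and monotonicity, for all $s\ge0$,
\begin{align*}
\PP_\mu(N\tilde V\ge t_N+s)&\ll\varphi(s)+L^{-3},\\
\PP_\mu(N\tilde V<t_N-s)&\ll\exp(-c/\varphi(s))+L^{-3}.
\end{align*}
With the coupling above, this shows that $m_N=t_N+O(1)$.

Let $0<\varepsilon<1$. Take $s=(2+\varepsilon)\log L$ in the first bound and $s=(1+\varepsilon)\log\log L$ in the second. Since $\varphi(s)=e^{-(1+o(1))s}$, both probabilities are $O(L^{-2-\varepsilon/2})$. This is summable along $N_i=\lceil e^{\sqrt i}\rceil$, so the Borel--Cantelli lemma and \eqref{noise} give (ii) along this sequence. For $N_i\le N\le N_{i+1}$ we have $V_{N_{i+1}}\le V_N\le V_{N_i}$ and $N_{i+1}/N_i=1+O(1/L)$. Moreover $t_N=t_{N_i}+O(1)$ by Lemma \ref{poisson}, because $\varphi(t_N)\asymp\varphi(t_{N_i})$. This proves (ii).

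Finally, $\log\varphi(t_N)=-dL+d\log L$. For $d\ge2$, Lemma \ref{poisson} gives $t_N-dL\asymp L^{(d-1)/(d+1)}$, with constants depending only on $d$. So (iii) follows from (ii). \qed

\section{Proof of Theorem \ref{all}}
As in \cite{AP,KRS}, we use only a second moment. The gain comes from applying it to absolute values of exponential sums. This treats all translates of a body at once, and in dimension $d\ge2$ most pairs of these sums are independent. Constants in this section depend only on $d$, and $\bal$ is uniform on $\Q$.

\medskip
\textbf{Step 1: Exponential sums.}
Put $R=1/\varepsilon$. For (i) we may assume $1\le R^d\le cN$ with $c$ small. Let
\[
S(x)=\frac1N\sum_{n\le N}e^{2\pi ia_nx},\qquad\text{so that}\quad\int_0^1|S|^2=\frac1N .
\]
Take a non-zero real Schwartz function $\phi$ with $\hat\phi$ supported in $\frac12\B$. Put $f(x)=(1-\|x\|^2)\phi(R_0x)^2$, with a constant $R_0\ge d$ so large that $\hat f(0)>0$. Then $f\le0$ outside $\B$, and $\hat f$ is supported in $R_0\B$.

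Suppose $V_N(\bal)\ge\varepsilon$. By Theorem \ref{john} and Lemma \ref{net}, there is an empty set $x+E\subset\Q$ with $E=G\B\in\mathfrak E((2d)^{-d}\varepsilon)$. In particular $E\subset\sqrt d\,\B$. Then
\[
\sum_{n\le N}\sum_{u\in\Z^d}f\bigl(G^{-1}(a_n\bal+u-x)\bigr)\le0 .
\]
Apply Poisson summation and isolate the zero frequency. This gives
\begin{equation}\label{large}
F_E(\bal):=\sum_{\ka\in E^*}|S(\ka\cdot\bal)|\ge c_0:=\hat f(0)/\|f\|_1,
\end{equation}
where $E^*$ is the set of non-zero integer vectors in the ellipsoid $\|G^T\ka\|\le R_0$. This ellipsoid has volume $\asymp R$ and contains $\sqrt d\,\B$, so $\#E^*\ll R$.

\medskip
\textbf{Step 2: Moment estimates.}
Since $d\ge2$, we have $\E F_E\ll RN^{-1/2}\le\sqrt c$. So we may assume $\E F_E\le c_0/2$. If $\ka,\ka'$ are linearly independent, then $(\ka\cdot\bal,\ka'\cdot\bal)$ is uniform on the two-dimensional torus, and the corresponding terms of $F_E$ are independent. Every other covariance is at most $1/N$. A vector $\ka$ is parallel to exactly $2\gcd(\ka)$ non-zero integer vectors of norm at most $\|\ka\|$. Therefore
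\[
\operatorname{Var}F_E\le\frac4N\sum_{\ka\in E^*}\gcd(\ka).
\]
If $\ka\in E^*$, then $E$ lies in $\{x\in\sqrt d\,\B:|\ka\cdot x|<R_0\}$, a symmetric convex set of volume $O(1/\|\ka\|)$. This forces $\|\ka\|\ll R$, and by Lemma \ref{net}(b) it happens for $O((R/\|\ka\|)^{d-1})$ ellipsoids $E$. Apply Chebyshev's inequality to \eqref{large}, sum over $E$, and write $\ka=j\ka'$ with $j=\gcd(\ka)$. We obtain
\[
\PP(V_N\ge\varepsilon)\ll\frac{R^{d-1}}N\sum_{j\ll R}j^{2-d}\sum_{0<\|\ka'\|\ll R/j}\|\ka'\|^{1-d}\ll\frac{R^d}N\sum_{j\ll R}j^{1-d}\ll\frac{\ell_NR^d}N .
\]
This is (i). Under the hypothesis of (ii), it gives $\sum_i\PP(V_{2^i}\ge\psi(2^{i+1}))<\infty$. The Borel--Cantelli lemma and monotonicity prove (ii).

\medskip
\textbf{Step 3: Optimality.}
Let $a_n=n$, and suppose $\langle\ka\cdot\bal\rangle\le1/(4N)$ for an integer vector with $q=\|\ka\|_\infty>0$. The set $\{x\in\Q:\langle\ka\cdot x\rangle>1/4\}$ contains none of the first $N$ points. It has volume $1/2$ and consists of at most $dq$ convex slabs. Hence $V_N(\bal)\ge1/(2dq)$. Dirichlet's theorem provides such a vector with $q\ll N^{1/d}$, which is the first claim of (iii).

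Now assume $\sum N^{-2}\psi(N)^{-d}=\infty$, so that $\psi\to0$. Let $N(q)$ be the least $N$ with $\psi(N)<1/(2dq)$. Then
\[
\sum_q\frac{q^{d-1}}{N(q)}\asymp\sum_NN^{-2}\sum_{q<1/(2d\psi(N))}q^{d-1}=\infty .
\]
The Khintchine--Groshev theorem \cite{Sp} states that if $\psi_0$ is non-increasing and $\sum q^{d-1}\psi_0(q)=\infty$, then for almost all $\bal$ there are infinitely many $\ka$ with $\langle\ka\cdot\bal\rangle<\psi_0(\|\ka\|_\infty)$. Take $\psi_0(q)=1/(4N(q))$. Each solution gives $V_{N(q)}(\bal)\ge1/(2dq)>\psi(N(q))$, and $N(q)\to\infty$. \qed

\section{Appendix: Proof of Theorem \ref{rogers}}
Put $b=\prod b_i$. By the Chinese remainder theorem, $(\Z/b\Z)^\ell$ is the product of its primary components $G_p$. Each $R_i$ is a product of cosets $R_{i,p}$ of the subgroups $b_iG_p$, and for fixed $p$ these subgroups are nested.

Fix $p$, and replace every $R_{i,p}$ by $b_iG_p$. Consider a fibre on which all other coordinates are fixed. The same sets $R_i$ meet it before and after the replacement. Before, their union in the fibre is at least as large as the largest of them. Afterwards it has exactly that size. So the density of the union does not increase.

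After treating all primes we arrive at $\bigcup_ib_i\Z^\ell$. For each $i$, this set contains the vectors whose coordinates have greatest common divisor exactly $b_i$. These sets are disjoint and have densities $b_i^{-\ell}/\zeta(\ell)$. \qed

\begin{thebibliography}{99}
\bibitem{AP} N.~Alon and Y.~Peres, \emph{Uniform dilations}, Geom. Funct. Anal., 2 (1992), pp.~1--28.
\bibitem{AS} O.~Arizmendi and G.~Salazar, \emph{Large area convex holes in random point sets}, arXiv:1506.04307.
\bibitem{Br} E.~M. Bronshtein, \emph{$\varepsilon$-entropy of convex sets and functions}, Siberian Math. J., 17 (1976), pp.~393--398.
\bibitem{CT} S.~Chow and N.~Technau, \emph{Dispersion and Littlewood's conjecture}, Adv. Math., 447 (2024), 109697.
\bibitem{Dev} L.~Devroye, \emph{Laws of the iterated logarithm for order statistics of uniform spacings}, Ann. Probab., 9 (1981), pp.~860--867.
\bibitem{DRS} W.~Duke, Z.~Rudnick, and P.~Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J., 71 (1993), pp.~143--179.
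\bibitem{HR} H.~Halberstam and K.~F. Roth, \emph{Sequences}, Clarendon Press, Oxford, 1966.
\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in Studies and Essays Presented to R.~Courant, Interscience, New York, 1948, pp.~187--204.
\bibitem{KRS} S.~V. Konyagin, I.~Z. Ruzsa, and W.~Schlag, \emph{On uniformly distributed dilates of finite integer sequences}, J. Number Theory, 82 (2000), pp.~165--187.
\bibitem{NS} N.~Nisan and M.~Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Comput. Complexity, 4 (1994), pp.~301--313.
\bibitem{PS} Y.~Peres and W.~Schlag, \emph{Two Erd\H os problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc., 42 (2010), pp.~295--300.
\bibitem{PY1} Y.~Peres and B.~Yang, \emph{Maximal gaps for dilated lacunary integer sequences}, arXiv:2606.28860.
\bibitem{PY2} Y.~Peres and B.~Yang, \emph{Maximal volume of convex bodies avoiding random points and lacunary dilates}, arXiv:2610.09790.
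\bibitem{RZ} Z.~Rudnick and A.~Zaharescu, \emph{The distribution of spacings between fractional parts of lacunary sequences}, Forum Math., 14 (2002), pp.~691--712.
\bibitem{Sp} V.~G. Sprind\v zuk, \emph{Metric Theory of Diophantine Approximations}, Winston, Washington, 1979.
\bibitem{St1} E.~Stefanescu, \emph{The dispersion of dilated lacunary sequences, with applications in multiplicative Diophantine approximation}, Adv. Math., 461 (2025), 110062.
\bibitem{St2} E.~Stefanescu, \emph{On the maximal volume of empty convex bodies amidst multivariate dilates of a lacunary integer sequence}, arXiv:2504.03575.
\end{thebibliography}

\end{document}
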